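\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{propo}{Proposition}[subsection]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}
\title{Knots, words and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turaev identified long virtual knots with homotopy classes of nanowords over
4 letters, the homotopy being governed by 12 triples. We prove that this monoid
is the direct product of the monoid of classical knots and a free monoid, and
that the corresponding monoid of curves is free. We also show that 6 triples
suffice and 5 do not, and that 2 letters suffice to classify oriented knots
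in $S^3$.
\end{abstract}
\maketitle

\section{Introduction}

The idea of recording a closed curve by the sequence of its double points goes
back to C.~F.~Gauss. V.~Turaev \cite{tu} made it into an exact dictionary. His
main theorem identifies the set $\KK$ of stable equivalence classes of pointed
knot diagrams on surfaces, that is, of long virtual knots \cite{kau},
\cite{gpv}, with the set $\N(\alpha_*,S_*)$ of homotopy classes of nanowords
over a 4-letter alphabet $\alpha_*$. Here $S_*$ is a list of 12 triples of
letters which governs the third homotopy move. Concatenation of words makes
$\KK$ a monoid containing the monoid $\Su$ of oriented knots in $S^3$.

We sharpen this theorem and compute the monoid. We determine all sets of
triples $S$ for which Turaev's coding is a bijection; the smallest of them have
6 elements (Theorem \ref{six}). For each such $S$ we obtain isomorphisms of
monoids
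$$\N(\alpha_*,S)\;=\;\KK\;=\;\Su\times\FF,$$
where $\FF$ is the free monoid on the non-classical prime long virtual knots
(Theorem \ref{main}). So every long virtual knot is a product of primes, and
two such products are equal only if they differ in the position of the
classical factors. This solves the prime decomposition problem posed in
\cite{fikm}, Sect.\ 8.5.2. It follows that the monoid $\CC$ of pointed curves,
whose structure was left open in \cite{tu}, Sect.\ 3.1, is free (Theorem
\ref{curves}).

Two special cases were known. V.~Manturov and M.~Chrisman proved uniqueness
when two products, each of exactly two non-classical primes, are equal and
non-classical, see \cite{ch}. Turaev \cite{tu3} proved the analogous theorem
for knotoids in $S^2$, which form the genus zero part of $\KK$. For closed
virtual knots, where the connected sum is not well defined, the collection of
prime summands is unique, see \cite{ko}, \cite{ma}. Our proof follows
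S.~Matveev's method of roots \cite{ma} and uses G.~Kuperberg's destabilization
along annuli \cite{ku}, which was adapted to arcs in \cite{ch}, \cite{gk}.
Treating destabilizations, splittings and local knots in a single induction
removes all restrictions on the genus and on the number of factors. Generating
sets of Reidemeister moves for classical knots were studied by
O.-P.~\"Ostlund \cite{os} and M.~Polyak \cite{po}. \"Ostlund found two
independent classes of third moves; in the present setting there are six.

For classical knots the alphabet can be reduced as well. Turaev's projection
to quasi-links takes values in nanowords over 2 letters, but it confuses a knot
with its mirror image. We show that it becomes injective on $\Su$ when preceded
by a cabling (Theorem \ref{two}). Hence isotopy of oriented knots in $S^3$ is a
case of homotopy of words over 2 letters. This result is not claimed for
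virtual knots.

Sect.\ 2 fixes notation. The sets of triples are classified in Sect.\ 3. In
Sect.\ 4 we cut arcs in cylinders over surfaces along annuli and spheres. In
Sect.\ 5 we compute $\KK$ and $\CC$. Sect.\ 6 deals with the 2-letter alphabet.

Conventions. Surfaces, 3-manifolds, knots and arcs are oriented and piecewise
linear. Submanifolds are in general position, and $I=[0,1]$.

\section{Nanowords and knot diagrams}

\subsection{Homotopy of nanowords}
Let $\alpha$ be a set with involution $\tau$. A {\it nanoword} over $\alpha$ is
a word in which every letter $A$ occurs twice and carries a label
$|A|\in\alpha$. The names of the letters are immaterial. Given
$S\subset\alpha^3$, the relation $\simeq_S$ of {\it $S$-homotopy} is generated
by the moves

(1) $xAAy\leftrightarrow xy$;

(2) $xAByBAz\leftrightarrow xyz$, if $|B|=\tau|A|$;

(3) $xAByACzBCt\leftrightarrow xBAyCAzCBt$, if $(|A|,|B|,|C|)\in S$.

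\noindent The classes form a monoid $\N(\alpha,S)$ under concatenation. We
often display only the subwords being changed, in their order of appearance.
Thus move (3) reads $(AB;AC;BC)\leftrightarrow(BA;CA;CB)$.

\subsection{The coding}\label{coding}
Let $\alpha_*=\{a_+,a_-,b_+,b_-\}$ with $\tau(a_\pm)=b_\mp$. Let $D$ be a knot
diagram on a surface with a base point, the origin. Reading the crossings from
the origin gives a nanoword $w(D)$ over $\alpha_*$. A crossing of sign $\pm$ is
labeled $a_\pm$ if the tangent vectors at the first and second passages form a
positive basis, and $b_\pm$ otherwise. Set
$$o(a_\pm)=1,\quad o(b_\pm)=-1,\qquad h(a_+)=h(b_-)=c,\quad h(a_-)=h(b_+)=d.$$
The {\it height} $h$ equals $c$ exactly when the first passage is the upper
one. The involution $\tau$ preserves $h$ and changes the sign of $o$. We write
$o(A),h(A)$ for $o(|A|),h(|A|)$. Put
$$\alpha_2=\{c,d\},\qquad S_2=\alpha_2^3-\{(c,d,c),(d,c,d)\}.$$
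The set $S_*\subset\alpha_*^3$ consists of the triples on which $o$ is constant
and whose heights form an element of $S_2$. It splits into six pairs
$\{s,\tau s\}$, one for each element of $S_2$.

{\it Stable equivalence} of pointed diagrams is generated by Reidemeister moves
away from the origin and by {\it stable homeomorphisms}, that is,
homeomorphisms of regular neighborhoods of diagrams preserving all the data.
The set of classes is $\KK$. The same definition without over/under-crossings
gives the set $\CC$. Let $\alpha_0=\{a,b\}$ with $\tau(a)=b$, and let
$S_0=\{(a,a,a),(b,b,b)\}$.

\begin{theor}[Turaev \cite{tu}]\label{turaev}
Every nanoword over $\alpha_*$ equals $w(D)$ for a pointed diagram $D$, unique
up to stable homeomorphism. The map $D\mapsto w(D)$ induces a bijection
$\KK=\N(\alpha_*,S_*)$. Omitting the signs gives a bijection
$\CC=\N(\alpha_0,S_0)$.
\end{theor}

We use these bijections to view $\KK$ and $\CC$ as monoids. Diagrams on $S^2$
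define a homomorphism $\Su\to\KK$, which is injective \cite{gpv}.

\section{Six triples}

\subsection{The criterion}
The following theorem lists all the sets that can replace $S_*$ in Theorem
\ref{turaev}.

\begin{theor}\label{six}
Let $S\subset\alpha_*^3$. The map $D\mapsto w(D)$ induces a bijection
$\KK=\N(\alpha_*,S)$ if and only if $S\cup\tau S=S_*$. In particular, such a
set has at least $6$ elements, and exactly $64$ of these sets have $6$
elements.
\end{theor}

For instance, one may discard all triples of $S_*$ containing $b_+$ or $b_-$.
By Theorem \ref{turaev}, we have to decide when $\simeq_S$ coincides with
$\simeq_{S_*}$.

\subsection{Sufficiency}
Below, $A'$ and $\bar A$ denote new letters with labels $|A|$ and $\tau|A|$.
The first lemma is taken from \cite{tu2}. We check it because our $S$ need not
be $\tau$-invariant. The curl used in the second lemma is a device from
\cite{os}, \cite{tu2}.

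\begin{lemma}\label{variants}
(i) If $(|A|,\tau|B|,|C|)\in S$, then $(BA;AC;CB)\simeq_S(AB;CA;BC)$.

(ii) If $(\tau|A|,\tau|B|,|C|)\in S$, then $(AB;CA;CB)\simeq_S(BA;AC;BC)$.
\end{lemma}

\begin{proof}
Moves (2), (3), (2) give (i):
\begin{align*}
(BA;AC;CB)&\simeq_S(BA\bar BB';AC;B'\bar BCB)\\
&\simeq_S(B\bar BAB';CA;B'C\bar BB)\simeq_S(AB';CA;B'C).
\end{align*}
Move (2), claim (i) for $\bar A,B,C$, and move (2) give (ii):
\begin{align*}
(AB;CA;CB)&\simeq_S(AB\bar AA';A'\bar ACA;CB)\\
&\simeq_S(A\bar ABA';A'C\bar AA;BC)\simeq_S(BA';A'C;BC).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{parallel}
Let $|B|=\tau|A|$. If $(l,l,l)\in S$ for $l=|A|$ or for $l=|B|$, then
$xAByABz\simeq_S xyz$.
\end{lemma}

\begin{proof}
We may assume that $S=\{(l,l,l)\}$. Let $l=|B|$, and take a new letter $E$ with
$|E|=\tau l$. By move (1), Lemma \ref{variants}(ii) for $E,A,B$, and moves (2)
and (1),
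$$(AB;AB)\simeq_S(AEEB;AB)\simeq_S(EABE;BA)\simeq_S(\emptyset;\emptyset).$$
Reading words backwards preserves $\simeq_S$ for this $S$, and exchanges the
cases $l=|B|$ and $l=|A|$.
\end{proof}

Suppose that $S\cup\tau S=S_*$. Then Lemma \ref{parallel} applies whenever
$|B|=\tau|A|$. We must derive move (3) for $A,B,C$ from the assumption
$(\tau|A|,\tau|B|,\tau|C|)\in S$. Multiply triples of subwords entry by entry,
and set
$$\mathbf A=(A;A;\emptyset),\qquad \mathbf B=(B;\emptyset;B),\qquad
\mathbf C=(\emptyset;C;C),$$
with the same notation for barred and primed letters. The required move is
$\mathbf{ABC}\leftrightarrow\mathbf{CBA}$, and the corresponding move for the
barred letters is allowed. By Lemma \ref{parallel}, a barred factor cancels an
adjacent unbarred factor of the same name. Hence
$$\mathbf{ABC}\simeq_S
\mathbf{ABC}\,\bar{\mathbf A}\bar{\mathbf B}\bar{\mathbf C}\,
\mathbf C'\mathbf B'\mathbf A'\simeq_S
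\mathbf{ABC}\,\bar{\mathbf C}\bar{\mathbf B}\bar{\mathbf A}\,
\mathbf C'\mathbf B'\mathbf A'\simeq_S\mathbf C'\mathbf B'\mathbf A'.$$
This proves the ``if'' part of Theorem \ref{six}.

\subsection{Indices}\label{indices}
In a nanoword over $\alpha_*$, the condition ``$XYXY$'' will mean that the
occurrences of $X$ and $Y$ come in this order. The {\it index} of a letter $X$
is
$$n(X)=\sum_{Y:\,XYXY}o(Y)-\sum_{Y:\,YXYX}o(Y),$$
cf.\ \cite{tu1}. No move changes the index of a letter not involved in it. The
letter of move (1) has index $0$. The two letters of move (2) have equal
indices, equal heights and opposite values of $o$.

Consider move (3) with $o(A)=o(B)=o(C)=\varepsilon$. On both sides of the move,
the letters $A,B,C$ contribute $\varepsilon,0,-\varepsilon$ to
$n(A),n(B),n(C)$. The contribution of any other letter to $n(B)$ is the sum of
its contributions to $n(A)$ and $n(C)$. So all indices are preserved, and
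\begin{equation}\label{add} n(B)=n(A)+n(C).\end{equation}

For $k\neq0$ define, as in \cite{tu1} and \cite{gpv},
$$u_k=\sum_{n(X)=k}o(X),\qquad
v=\sum_{\substack{XYXY\\ h(X)=c,\ h(Y)=d}}o(X)\,o(Y).$$
The functions $u_k$ are invariant under $S_*$-homotopy. The function $v$ is
invariant under moves (1) and (2). Move (3) replaces the interlaced pairs
$(A,B)$ and $(B,C)$ by $(A,C)$. If $o$ is constant on $A,B,C$, it therefore
preserves $v$ when the heights lie in $S_2$, and changes $v$ by $1$ when they
are $(c,d,c)$ or $(d,c,d)$.

\subsection{Necessity}
Suppose that $\simeq_S$ coincides with $\simeq_{S_*}$. The nanowords
$$U=EABEACBC,\qquad U'=EBAECACB$$
differ by move (3) on $A,B,C$. In both of them $n(E)=o(A)+o(B)$. The indices of
$A,B,C$ are
\begin{align*}
&o(B)-o(E),&& o(C)-o(A)-o(E),&& -o(B)&&\text{in }U,\\
&o(C)-o(E),&& -o(E),&& -o(A)&&\text{in }U'.
\end{align*}

Let $(|A|,|B|,|C|)\in S$, and choose $o(E)=o(A)=\varepsilon$. Then
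$U\simeq_{S_*}U'$. If $o(C)=-\varepsilon$, then $u_{-3\varepsilon}$ would
distinguish $U$ from $U'$. If $o(C)=\varepsilon$ and $o(B)=-\varepsilon$, then
$u_{-2\varepsilon}$ would. So $o$ is constant on the triple, and $v$ shows that
its heights lie in $S_2$. Thus $S\subset S_*$.

It remains to show that each element of $S_2$ occurs as the heights of a triple
of $S$. Put $\omega(X)=o(X)n(X)$. For $x,y\in\alpha_2$ set
\begin{align*}
f_x&=\frac12\sum_{\substack{X<Y\\ h(X)=h(Y)=x}}
\omega(X)\,\omega(Y)\,\bigl(n(Y)-n(X)\bigr),\\
g_{xy}&=\sum_{\substack{XXYY\\ h(X)=x,\ h(Y)=y}}
\omega(X)\,\omega(Y)\,\bigl(n(X)+n(Y)\bigr),
\end{align*}
where $X<Y$ means that the first occurrence of $X$ precedes that of $Y$. Move
(1) preserves these sums, since its letter has $\omega=0$. In move (2), the
terms containing just one of $A,B$ cancel in pairs, and the pair $(A,B)$
contributes nothing.

Now apply move (3), from left to right, for a triple of $S_*$. Put
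$r=n(A)n(B)n(C)$. The order $<$ changes only for the pair $A,B$, and the
relation $XXYY$ only for the pair $A,C$. By \eqref{add}, $f_x$ drops by $r$ if
$h(A)=h(B)=x$, and $g_{xy}$ drops by $r$ if $(h(A),h(C))=(x,y)$. Otherwise they
do not change. So for $\{x,y\}=\{c,d\}$ the functions
$$g_{xx},\qquad f_x-g_{xx},\qquad g_{xy}-f_x+g_{xx}$$
drop by $r$ when the heights are, respectively, $(x,x,x)$, $(x,x,y)$,
$(x,y,y)$. Each is preserved for the other five elements of $S_2$.

If some element of $S_2$ did not occur in $S$, the corresponding function would
be invariant under $S$-homotopy. Take $U,U'$ with these heights, with
$o(A)=o(B)=o(C)=1$ and $o(E)=-1$. They are $S_*$-homotopic, but the function
distinguishes them, because $r=2\cdot1\cdot(-1)\ne0$. This contradiction
completes the proof of Theorem \ref{six}. \qed

\section{Arcs and cuts}

\subsection{Models}\label{models}
Let $\Sigma$ be a compact connected surface with two boundary circles, and let
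$M=\Sigma\times I$. Then $\partial M$ consists of the {\it top}
$\Sigma\times1$, the {\it bottom} $\Sigma\times0$, and two annuli, the
{\it ends}. A {\it model} is a pair $X=(M,k)$, where $k$ is a properly embedded
arc going from the interior of one end to the interior of the other. We
identify models related by a homeomorphism preserving the top, the bottom, and
the orientations of $M$ and $k$. The genus of $\Sigma$ is denoted $g(X)$.

The product $XY$ is obtained by gluing the final end of $X$ to the initial end
of $Y$, matching tops, bottoms and arcs. The gluing map is unique up to
isotopy, so models form a monoid. Its unit $1$ is the {\it trivial} model, in
which $\Sigma$ is an annulus and $k\subset\Sigma\times\frac12$. Tying a knot
$\kappa\in\Su$ in $k$ gives a model $\kappa\cdot X$. Since $\kappa$ slides
along $k$,
\begin{equation}\label{slide}
\kappa\cdot X=(\kappa\cdot1)X=X(\kappa\cdot1).
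\end{equation}

A {\it wall} is a properly embedded annulus in $M$ with non-contractible core,
with one boundary circle inside the top and the other inside the bottom. We use
the following standard properties of the cylinder over a compact surface with
non-empty boundary, see \cite{wa}, Sect.\ 3.

(a) The cylinder is irreducible, and its top and bottom are incompressible.

(b) A homeomorphism preserving the top and the bottom is isotopic, through such
homeomorphisms, to one of the form $f\times\mathrm{id}$.

(c) An isotopy of this kind makes any wall {\it vertical}, that is, of the form
$\gamma\times I$. Two walls can be made vertical simultaneously if they are
disjoint, or if they meet only along arcs joining the top to the bottom.
(Straighten the first wall, cut along it, and straighten the pieces of the
second.)

(d) A connected incompressible surface whose boundary lies in the top is
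parallel to a subsurface of the top.

Project $k$ to $\Sigma$ and read off the nanoword of the resulting diagram as
in Sect.\ \ref{coding}. It is the nanoword of a pointed diagram, obtained by
joining the endpoints along a band attached to $\partial\Sigma$. An isotopy of
$k$ changes the diagram by Reidemeister moves. So by (b) the class
$[X]\in\KK$ of this nanoword is well defined. Clearly $[XY]=[X][Y]$ and
$[\kappa\cdot1]=\kappa$. In particular $\kappa\cdot1\ne1$ for $\kappa\ne1$.

Conversely, a pointed diagram may be assumed to lie on a closed connected
surface. Delete a short arc around the origin, and remove small open discs at
the two new endpoints. This gives a model with the same nanoword. Thus
$X\mapsto[X]$ is onto, and $\Su$ is central in $\KK$ by \eqref{slide}.

\subsection{Length}
We use the finiteness theorem of B.~Freedman and M.~Freedman \cite{ff} in the
following form. For a compact irreducible 3-manifold, there is a bound on the
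number of disjoint, pairwise non-parallel, properly embedded incompressible
pairs of pants in it. They need not be boundary incompressible.

\begin{lemma}
For every model $X$, the numbers $r$ such that $X$ is a product of $r$
non-trivial models are bounded.
\end{lemma}

\begin{proof}
Let $E$ be the exterior of $k$ in $M$. It is irreducible by (a). A
factorization $X=X_1\cdots X_r$ gives $r-1$ disjoint walls, each meeting $k$
once. They meet $E$ in pairs of pants $R_1,\dots,R_{r-1}$. An essential simple
loop on $R_i$ is parallel to a boundary circle. Two of these circles are
non-contractible in $M$. A compressing disc for the third would give a sphere
meeting $k$ once, contrary to (a). So $R_i$ is incompressible.

Suppose that $R_i$ and $R_j$ are parallel, with $i<j$. Then the part of $E$
between them is $R_i\times I$. If $j>i+1$, the boundary of $R_{i+1}$ consists
of cores of the three annuli $\partial R_i\times I$, and (d) applied to this
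product shows that $R_{i+1}$ is parallel to $R_i$. So we may take $j=i+1$.
Restoring the neighborhood of $k$, we find that $X_{i+1}=1$. Hence, if all
factors are non-trivial, no two of the $R_i$ are parallel, and $r$ is bounded.
\end{proof}

Let $\ell(X)$ be the largest such $r$. Then $\ell(XY)\geq\ell(X)+\ell(Y)$. Hence
$\ell(1)=0$, while $\ell(X)\ge1$ for $X\ne1$. The {\it complexity} of $X$ is
the pair $(g(X),\ell(X))$, ordered lexicographically.

\subsection{Cuts}\label{cuts}
A {\it cut} of $X=(M,k)$ is a surface $F\subset M$ of one of three types. The
type is the number of points of $F\cap k$.

{\it Type 0}: a wall disjoint from $k$. Cut $M$ along $F$, attach a copy of
$D^2\times I$ to each of the two new annuli, and keep the component containing
$k$. This gives a model $X'$. The two ends are joined by $k$, so $F$ either
does not separate or cuts off a part of positive genus. Hence $g(X')<g(X)$.
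Making $F$ vertical shows that $[X]=[X']$.

{\it Type 1}: a separating wall meeting $k$ once. It separates the two ends,
and gives a factorization $X=X'X''$.

{\it Type 2}: a sphere meeting $k$ twice. It bounds a ball in which $k$ forms a
knot $\kappa\in\Su$. Untying this knot gives a model $X'$ with
$X=\kappa\cdot X'$.

A cut is {\it proper} if it has type 0, or has type 1 with $X',X''\ne1$, or has
type 2 with $\kappa\neq1$. The models produced by a proper cut have smaller
complexity than $X$; for type 2 this follows from \eqref{slide}. In particular
the trivial model has no proper cuts. A non-trivial model with no proper cuts
is {\it prime}.

Write $|F\cap G|$ for the number of components of $F\cap G$.

\begin{lemma}\label{mediator}
If $F,G$ are proper cuts of $X$ with $F\cap G\ne\emptyset$, then there is a
proper cut $H$ such that $|H\cap F|$ and $|H\cap G|$ are both smaller than
$|F\cap G|$.
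\end{lemma}

\begin{proof}
With one exception, we shall find subsurfaces $D\subset G$ and $D'\subset F$
with common frontier $D\cap F$, such that $D$ abuts $F$ from one side. Put
$F'=(F-D')\cup D$. Round the corners of $F'$ and of $D\cup D'$, and push these
surfaces to that side. They become disjoint from $F$, and they meet $G$ only
along copies of components of $F\cap G$ not lying in $D$. So we are done if
either of them is a proper cut. This holds for $F'$ if it is obtained from $F$
by an isotopy of $(M,k)$.

\smallskip
{\it Case 1: some circle of $F\cap G$ is contractible in $M$.} Such a circle
bounds discs in both $F$ and $G$. Choose an innermost disc $D\subset G$ meeting
$k$ at most once. This is possible when $G$ is a sphere, since a sphere
contains at least two innermost discs. Choose a disc $D'\subset F$ with
$\partial D'=\partial D$ which meets $k$ as many times as $D$ does. It exists
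because every sphere in $M$ meets $k$ an even number of times. The sphere
$D\cup D'$ bounds a ball $W$, and $W\cap k$ is empty or is one arc.

If this arc is knotted, then $D\cup D'$ is a proper cut of type 2. Otherwise
$F-D'$ lies outside $W$. Indeed, if $F$ is a wall, it reaches $\partial M$. If
$F$ is a sphere, it encloses a knotted arc, and a non-trivial knot is not a
summand of the unknot. So $D'$ can be moved across $W$ onto $D$ by an isotopy
preserving $k$, and $F'$ is isotopic to $F$.

\smallskip
From now on there are no such circles. In particular $F$ and $G$ are walls.

\smallskip
{\it Case 2: some arc of $F\cap G$ has both endpoints in the top, or both in the
bottom.} Say they are in the top. Choose such an arc cutting off an outermost
disc $D$ from $G$, and let $D'$ be the disc it cuts off from $F$. By (a), the
disc $D\cup D'$ and a disc in the top together bound a ball $W$. We have
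$F\cap W=D'$, since $F-D'$ reaches the bottom. Again $W\cap k$ is empty or is
one arc. If it is empty or unknotted, then $F'$ is isotopic to $F$.

If it is knotted, let $H$ be $\partial W$ pushed into $W$. This is a proper cut
of type 2 disjoint from $F$. The top circle of $\partial G$ is
non-contractible, so it is not contained in $W$. Hence each circle of $H\cap G$
runs along some arc of $G\cap D'$ other than $D\cap F$. Different circles use
different arcs, so $|H\cap G|<|F\cap G|$.

\smallskip
A core circle of an annulus meets every arc joining its two boundary circles.
Therefore only two cases remain.

\smallskip
{\it Case 3: $F\cap G$ consists of core circles.} These circles divide $G$ into
annuli. One of the two extreme annuli misses $k$. Call it $D$, and say it is
adjacent to the top. Let $D'\subset F$ be the annulus between the top and
$D\cap F$. By (d), the annulus $D\cup D'$ is parallel into the top across a
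solid torus $W$. As before, $F\cap W=D'$. The arc $k$ meets $\partial W$ at most
once and an even number of times, so it misses $W$. Thus $F'$ is isotopic
to $F$.

\smallskip
{\it Case 4: $F\cap G$ consists of arcs joining the top to the bottom.} By (c)
we may assume that $F=\gamma\times I$ and $G=\delta\times I$.

Suppose that both cuts have type 0. Take a regular neighborhood $N$ of
$\gamma\cup\delta$ such that $N\times I$ misses $k$. No disc in $\Sigma$
contains $N$. If all circles of $\partial N$ were contractible, $\Sigma$ would
be the union of $N$ and discs, hence closed. So some circle
$\eta\subset\partial N$ is non-contractible, and we take $H=\eta\times I$.

Otherwise, by symmetry, $F$ has type 1. Then $\gamma$ separates $\Sigma$. So it
divides $\delta$ into at least two arcs, each lying on one side of $\gamma$.
Choose one of them, $\delta_0$, such that $D=\delta_0\times I$ misses $k$. Its
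endpoints divide $\gamma$ into two arcs. Choose the one, $\gamma_0$, for which
$D'=\gamma_0\times I$ misses $k$. If $\gamma_0\cup\delta_0$ is non-contractible,
then $D\cup D'$ is a cut of type 0. If it bounds a disc $\Delta$, then
$\Delta\cap\gamma=\gamma_0$ because $\gamma$ is non-contractible, and
$\Delta\times I$ misses $k$. Then $F'$ is isotopic to $F$.
\end{proof}

\subsection{The decomposition map}
Let $\FF$ be the free monoid on the set of prime models.

\begin{propo}\label{phi}
There is a map $\Phi$ from the set of models to $\Su\times\FF$ such that
$\Phi(1)=1$, $\Phi(P)=P$ for all prime $P$, and for every cut of $X$ of type
$0$, $1$, $2$, respectively,
\begin{equation}\label{rules}
\Phi(X)=\Phi(X'),\qquad \Phi(X)=\Phi(X')\,\Phi(X''),\qquad
\Phi(X)=\kappa\,\Phi(X').
\end{equation}
\end{propo}

\begin{proof}
We define $\Phi(X)$ and verify \eqref{rules} by induction on complexity. For a
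cut that is not proper, \eqref{rules} only says $\Phi(X)=\Phi(X)$. If $X$ has
no proper cuts, then $\Phi(X)$ is prescribed. Otherwise each proper cut $F$
gives, by induction, a value $\Phi_F$ of the right-hand side of \eqref{rules}.
We must show that $\Phi_F=\Phi_G$ for any two proper cuts. By Lemma
\ref{mediator} and induction on $|F\cap G|$, we may assume that
$F\cap G=\emptyset$.

Suppose that $F$ and $G$ are walls, and make both vertical. Cut along both, cap
the annuli coming from cuts of type 0, and discard the components missing $k$.
This leaves one, two or three models $Y_i$, ordered along $k$. The same result
can be reached by cutting along $F$ first. After that step there are three
possibilities for $G$: it has been discarded; it is a cut of one of the pieces;
or it misses $k$ and has acquired a contractible core, so that cutting along it
changes nothing. In each case the induction hypothesis gives
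$\Phi_F=\prod_i\Phi(Y_i)$. By symmetry this equals $\Phi_G$.

Suppose that $F$ is a sphere and that neither cut lies in a ball bounded by the
other. This is automatic when $G$ is a wall. Then each surface remains a cut
after the other operation, and the two operations commute. Since $\Su$ is
central in $\Su\times\FF$, the induction hypothesis gives $\Phi_F=\Phi_G$.

Finally, let $F$ and $G$ be spheres enclosing knots $\kappa_F$ and $\kappa_G$,
with $G$ inside the ball of $F$. After $\kappa_G$ is untied, $F$ encloses a knot
$\kappa$ with $\kappa_F=\kappa_G\kappa$. If $X'$ is the model produced by $F$,
then $\Phi_G=\kappa_G\kappa\,\Phi(X')=\Phi_F$.
\end{proof}

\section{Knots, curves and free monoids}

\subsection{The monoid $\KK$}
Since $\Su$ is central in $\KK$, the formula
$$e(\kappa P_1\cdots P_r)=\kappa\,[P_1]\cdots[P_r]$$
defines a homomorphism $e:\Su\times\FF\to\KK$.

\begin{theor}\label{main}
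The homomorphism $e$ is an isomorphism, and $\FF$ has infinitely many free
generators. Hence $\N(\alpha_*,S)=\KK=\Su\times\FF$ whenever
$S\cup\tau S=S_*$.
\end{theor}

\begin{proof}
We first show that $\Phi(X)$ is determined by the nanoword $w$ of any diagram
of $X$. Let $N\subset\Sigma$ be a regular neighborhood of the union of this
diagram and $\partial\Sigma$. The word $w$ gives the edges of the diagram, the
values of $o$ give the cyclic orders at the crossings, and the heights give the
over-crossings. So $w$ determines $N$ together with the diagram on it. Let
$X_w$ be the model obtained by capping the circles of
$\partial N-\partial\Sigma$ with discs.

If one of these circles, $\gamma$, is non-contractible in $\Sigma$, then
$\gamma\times I$ is a cut of type 0. Performing this cut lowers the genus and
preserves $\Phi$, $N$ and the diagram. After finitely many steps all these
circles bound discs. The discs lie outside $N$, since $N$ is connected and
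contains $\partial\Sigma$. We have then reached $X_w$. Thus
$\Phi(X)=\Phi(X_w)$.

It follows that $D\mapsto\Phi(X_{w(D)})$ is an invariant of stable equivalence
of pointed diagrams. Indeed, a stable homeomorphism preserves $w(D)$. Two
diagrams related by a Reidemeister move away from the origin give, by the
construction of Sect.\ \ref{models}, isotopic arcs in the same cylinder. By
Theorem \ref{turaev}, $\Phi(X)$ therefore depends only on $[X]$, and we obtain
a map $\Phi:\KK\to\Su\times\FF$.

By \eqref{rules}, $\Phi$ sends the model $\kappa\cdot P_1\cdots P_r$ to
$\kappa P_1\cdots P_r$. So $\Phi e=\mathrm{id}$. The classes $[X]$ also satisfy
the relations \eqref{rules}, by Sect.\ \ref{models} and \ref{cuts}. Induction
on complexity gives $e\Phi(X)=[X]$ for all $X$. So $e$ is an isomorphism.

The invariants $u_k$ of Sect.\ \ref{indices} are additive under concatenation.
They vanish on $\Su$, since all indices in a planar diagram are zero. Only
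finitely many of them are non-zero on a given nanoword. If $\FF$ were finitely
generated, $u_k$ would vanish on $\KK$ for large $k$. But $u_k=1$ on the
nanoword $AB_1\cdots B_kAB_k\cdots B_1$ with all labels $a_+$. The last claim
follows from Theorem \ref{six}.
\end{proof}

Thus the classes of the prime models are exactly the non-classical elements of
$\KK$ which are not products of two non-trivial elements. By Schubert's theorem
\cite{sc}, $\Su$ is the free commutative monoid on the prime knots. Also, two
elements of a free monoid commute only if they are powers of one element. We
obtain the following.

\begin{corol}
(i) Every long virtual knot is a product of prime classical knots and classes
of prime models. This expression is unique up to moving the classical factors.

(ii) The monoid $\KK$ has left and right cancellation, and its center is $\Su$.
A product is classical only if all its factors are.

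(iii) Two elements of $\KK$ commute if and only if they have the form
$\kappa z^i$ and $\kappa'z^j$ with $\kappa,\kappa'\in\Su$, $z\in\KK$ and
$i,j\geq0$.
\end{corol}

To the best of our knowledge, (iii) was first conjectured by Manturov.

\subsection{The monoid $\CC$}
We pass to curves by means of Turaev's descending lift, cf.\ \cite{tu},
Sect.\ 10.2.

\begin{theor}\label{curves}
The monoid $\CC=\N(\alpha_0,S_0)$ is free on infinitely many generators.
\end{theor}

\begin{proof}
Omitting the signs defines a homomorphism $p:\KK\to\CC$. The substitution
$a\mapsto a_+$, $b\mapsto b_-$ commutes with $\tau$ and sends $S_0$ into $S_*$.
So it defines a homomorphism $j:\CC\to\KK$ with $pj=\mathrm{id}$. A pointed
curve on $S^2$ is homotopic to a simple one away from its origin, so
$p(\Su)=1$. By Theorem \ref{main}, $p$ factors as $\bar p\rho$, where
$\rho:\KK\to\FF$ is the projection. Then $\rho j$ embeds $\CC$ in $\FF$, and
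its image $L$ is the set of fixed points of the endomorphism $\rho j\bar p$.

By cancellation in $\FF$, if $x$ and $xy$ lie in $L$, then so does $y$. The
monoid $L$ is generated by its non-trivial elements that are indecomposable in
$L$. Suppose that two products $x_1\cdots x_r$ and $y_1\cdots y_s$ of such
elements are equal. One of $x_1,y_1$ is a prefix of the other, say $y_1=x_1y$.
Then $y\in L$, so $y=1$. By induction the two sequences coincide. Thus $L$ is
free. The invariants $u_k$ are defined on $\CC$, and show as above that $\CC$
is not finitely generated.
\end{proof}

\section{Two letters}

\subsection{Doubling}
Give $\alpha_2=\{c,d\}$ the identity involution. Replacing each label by its
height defines a map $q:\KK\to\N(\alpha_2,S_2)$, the pointed version of the
underlying quasi-link of \cite{tu}. Reflecting a planar diagram in a line
preserves the heights, so $q$ is not injective on $\Su$.

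Let $\kappa\in\Su$ have meridian $\mu$ and preferred longitude $\lambda$. Let
$\tilde\kappa$ be its $(2,1)$-cable, that is, the curve of class $\lambda^2\mu$
on the boundary of a thin tube around $\kappa$. Given a diagram of $\kappa$ with
$n$ crossings and writhe $s$, draw two parallel copies and insert $1-2s$
half-twists. This presents $q(\tilde\kappa)$ by a nanoword with $4n+|1-2s|$
letters.

\begin{theor}\label{two}
The map $\Su\to\N(\alpha_2,S_2)$, $\kappa\mapsto q(\tilde\kappa)$, is injective.
\end{theor}

The proof uses the knot group modulo the square of a meridian. That this group
ignores the signs of the crossings goes back to L.~Kauffman \cite{kau}, see
also \cite{tu}, Sect.\ 10. M.~Boileau and B.~Zimmermann \cite{bz} showed that,
when infinite, it determines a prime knot up to reflection and reversal. The
unoriented version of Theorem \ref{two} can be deduced from their theorem. We
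argue directly, keeping track of a longitude to recover the orientation.

\subsection{The group of a nanoword}
Let $w$ be a nanoword of length $2n$ over $\alpha_2$. Call the first occurrence
of a letter {\it upper} and the second {\it lower} if its label is $c$, and
conversely if its label is $d$. The group $\Pi$ has generators
$x_0,\dots,x_{2n}$, relations $x_i^2=1$, and one more relation for each
position $i\geq 1$. If $i$ is upper, it is $x_i=x_{i-1}$. If $i$ is lower and
$j(i)$ is the other position of the same letter, it is
$x_i=x_{j(i)}x_{i-1}x_{j(i)}$. Let $\Pi^+$ be the subgroup of words of even
length. It is the only subgroup of index 2, since all generators are conjugate.

Put $m=x_0$. Let $L$ be the product of the $x_{j(i)}$ over the lower positions
$i$, in increasing order. Let $t$ be whichever of $L$ and $mL$ lies in $\Pi^+$.

\begin{lemma}\label{group}
The isomorphism type of $(\Pi,m,t)$ is invariant under $S_2$-homotopy.
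\end{lemma}

\begin{proof}
For each move, eliminate the generators internal to the affected subwords. Move
(1) preserves the group. It changes $L=L_1L_2$ into $L_1x_iL_2$, where
$x_i=L_1^{-1}mL_1$. This is $mL$, so $t$ is unchanged. In move (2) the two
labels are equal. So one subword is upper, and the other conjugates twice by the
same involution, which affects neither $\Pi$ nor $L$.

In move (3) the condition on the labels says that one subword contains two
upper occurrences, one is mixed, and one contains two lower occurrences. The
first carries a single generator $x$. On both sides of the move the second
conjugates its generator by $x$. The third contributes a factor $xy$ to $L$ on
one side and $(xyx)x$ on the other, where $y$ and $xyx$ are the generators at
the two ends of the second subword. These factors are equal, and the third
subword conjugates its generator by this factor. So $\Pi$ and $L$ are
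preserved.
\end{proof}

For a diagram of a knot in $S^3$, the Wirtinger presentation shows that $\Pi$
is the knot group modulo the square of a meridian. The elements $m$ and $t$ are
the images of a meridian and of any parallel of the knot with even linking
number. The group $\Pi^+$ is the fundamental group of the 2-fold branched
cover.

\subsection{Recovering the knot}
Let $\kappa$ be a non-trivial knot with exterior $E$, group $G=\pi_1(E)$ and
peripheral subgroup $\Lambda=\langle\mu,\lambda\rangle$.

\begin{lemma}\label{slope}
If $g\in G$ and $g\lambda^2\mu g^{-1}\in\Lambda$, then $g\in\Lambda$.
\end{lemma}

\begin{proof}
We use the description of essential annuli in knot exteriors, see \cite{si} and
\cite{js}, Ch.\ VI. If $1\ne z\in\Lambda$ and $gzg^{-1}\in\Lambda$ with
$g\notin\Lambda$, then $\kappa$ is a composite, cable or torus knot, and $z$ is
a power of the regular fiber of the Seifert piece of $E$ containing
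$\partial E$. This fiber is $\mu$ for a composite knot, and has the form
$\lambda\mu^i$ in the other two cases. The element $\lambda^2\mu$ is a power of
none of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $(\Pi,m,t)$ be the triple of $q(\tilde\kappa)$. If $\kappa$ is trivial,
then so is $\tilde\kappa$, and $\Pi=\ZZ/2$. Suppose that $\kappa$ is
non-trivial, and place $\tilde\kappa$ inside the solid torus $V$ complementary
to $E$.

The manifold $V-\tilde\kappa$ fibers over the circle with fiber a twice
punctured disc. So its group modulo squares of meridians is
$D_\infty\rtimes\langle\lambda\rangle$, where the infinite dihedral group
$D_\infty$ is generated by $m$ and $\mu$. It contains $\Lambda$ with index 2.
Moreover $V$ has a Seifert fibration in which $\tilde\kappa$ and the curves of
class $\lambda^2\mu$ on $\partial V$ are regular fibers. So $\lambda^2\mu$ is a
parallel of $\tilde\kappa$, and its linking number with $\tilde\kappa$ is 2.
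Therefore
\begin{equation}\label{action}
t=\lambda^2\mu,\qquad mtm=t,\qquad m\mu m=\mu^{-1}.
\end{equation}

The 2-fold cover of $V$ branched along $\tilde\kappa$ is an annulus bundle over
the circle whose monodromy is a Dehn twist. It is thus a thickened torus. The
preimage of $E$ in the 2-fold branched cover $Q$ of $S^3$ consists of two
copies of $E$. So $Q$ is a closed Haken manifold, formed by two copies of $E$
glued along an incompressible torus $T$, and
$$\Pi^+=\pi_1(Q)=G*_\Lambda mGm.$$
In particular $\Pi$ is infinite, which distinguishes $\kappa$ from the unknot.

By \eqref{action}, Lemma \ref{slope} holds for $mGm$ as well as for $G$. The
normal form theorem for amalgams now shows that $gtg^{-1}\notin\Lambda$ for all
$g\in\Pi^+-\Lambda$. Hence $\Lambda$ is the centralizer of $t$ in $\Pi^+$, and
is its own normalizer in $\Pi^+$. Also, $\mu$ generates the subgroup of
elements of $\Lambda$ inverted by $m$.

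Let $\kappa'$ be another non-trivial knot with
$q(\tilde\kappa')=q(\tilde\kappa)$, and mark its data by primes. Lemma
\ref{group} gives an isomorphism $\theta:(\Pi,m,t)\to(\Pi',m',t')$. By the
previous paragraph, $\theta(\Lambda)=\Lambda'$ and
$\theta(\mu)=(\mu')^{\pm1}$. We use two theorems of Waldhausen \cite{wa}: an
isomorphism between the fundamental groups of closed Haken manifolds is induced
by a homeomorphism, and homotopic incompressible surfaces in such a manifold
are isotopic. They give a homeomorphism $f:Q\to Q'$ with $f(T)=T'$ which
induces $\theta|_{\Pi^+}$ up to conjugation. The conjugating element normalizes
$\Lambda'$, so it lies in $\Lambda'$. Hence $f|_T$ induces $\theta|_\Lambda$.

The map $f$ sends $E$ onto one of the two copies of $E'$. The covering
involution exchanges these copies and acts on $\Lambda'$ as conjugation by
$m'$. So in either case, by \eqref{action}, there is a homeomorphism $E\to E'$
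with
$$\mu\mapsto(\mu')^{\pm1},\qquad \lambda^2\mu\mapsto(\lambda')^2\mu'.$$
For homological reasons it sends $\lambda$ to $(\lambda')^{\pm1}$. Comparing
exponents, we see that both signs are positive. The homeomorphism therefore
extends to an orientation preserving homeomorphism of $S^3$ carrying the
oriented knot $\kappa$ to $\kappa'$. Thus $\kappa=\kappa'$.
\end{proof}

\subsection{Remarks}
1. The labels $c,d$ in Theorem \ref{two} cannot be dropped. Over a one-letter
alphabet with move (3) allowed, the word of every planar diagram is homotopic
to the empty word, since this already holds over $\alpha_0$.

2. A coding of all of $\KK$ which spends at most one letter per crossing needs
at least 4 labels. Consider the 12 nanowords $ABAB$ over $\alpha_*$ with
$|B|\ne\tau|A|$. The part of $u_{\pm1}$ coming from letters of a given height is
an invariant. These parts recover the unordered pair of labels, and $v$ recovers
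their order when the heights differ. So, counting the unit, $\KK$ has 13
elements with at most two crossings. If $\alpha$ has at most three elements,
then for any $\tau$ and $S$ the nanowords with at most two letters represent at
most $1+3^2=10$ classes.

3. We do not know whether some cabling construction embeds the whole of $\KK$
in $\N(\alpha_2,S_2)$.

\end{document}
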